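\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}
\newlist{mylist}{enumerate}{1}
\setlist[mylist]{label=(\alph*),noitemsep,topsep=0pt}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lp}{\mathcal L^+}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\pD}{{}^p\mathcal D}
\newcommand{\mD}{{}^m\mathcal D}
\newcommand{\fg}{\mathfrak g}
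\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ii}{\mathfrak i}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\pp}{\overline{\mathfrak p}}
\newcommand{\br}{\mathbf r}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\tW}{\widetilde W}
\newcommand{\tn}{\mathrm{tn}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\codim}{codim}

\title[A local proof in Witt affine Springer theory]
{A local proof of the main theorem of Witt affine Springer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

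\begin{document}

\begin{abstract}
Nissan and Varshavsky proved that the Witt affine Grothendieck--Springer sheaf is perverse, and that its endomorphisms form the group algebra of the extended affine Weyl group. We give a shorter proof. Its main step is a count over Bruhat cells, which shows that the Chevalley morphism of arc spaces is flat. The proof uses no global geometry, no comparison with equal characteristic and no prior dimension formula for affine Springer fibres. It applies whenever the residue characteristic does not divide the order of the Weyl group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{para}{\bf The Witt affine Grothendieck--Springer sheaf.}
Let $\cO$ be a complete discrete valuation ring of characteristic zero, with uniformizer $\varpi$, fraction field $K$ and algebraically closed residue field $\kappa$ of characteristic $p>0$. Let $G$ be a connected reductive group over $\cO$, with Lie algebra $\fg$, Weyl group $W$, extended affine Weyl group $\tW$ and Chevalley morphism $\chi\colon\fg\to\fc$. \emph{We assume throughout that $p$ does not divide $|W|$.}

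Write $\Lp$ and $\cL$ for the Witt vector arc and loop functors. Let $I\subset\Lp G$ be an Iwahori subgroup, $\ii\subset\Lp\fg$ its Lie algebra, and $\fC\subset\cL\fg$ the preimage of $\Lp\fc$. The inclusion $\ii\subset\fC$ induces the affine Grothendieck--Springer fibration
\[
\pp\colon\cX:=[\ii/I]\longrightarrow\cY:=[\fC/\cL G].
\]
Its fibre over $\gamma$ is the affine Springer fibre $\Fl_\gamma=\{gI\mid\Ad_{g^{-1}}\gamma\in\ii\}$. Put $\cS:=\pp_!(\omega_\cX)$.

The subscripts $\bullet$ and $\le d$ denote restriction to the open subsets of $\Lp\fc$ where the discriminant is nonzero, respectively has valuation at most $d$. The subscript $\tn$ denotes restriction to the topologically nilpotent locus. Sheaves are always restricted by $!$-pullback.
\end{para}

\begin{para}{\bf Goal.}
In equal characteristic, Bouthier, Kazhdan and Varshavsky \cite{BKV} constructed perverse $t$-structures on $\cY_\bullet$ and $\cY_{\bullet,\tn}$ and showed that the restrictions of $\cS$ are perverse. Nissan and Varshavsky \cite{NV} proved the same in mixed characteristic for $p>2h$, where $h$ is the Coxeter number. We give a simpler proof of their main theorem. The prime divisors of $|W|$ are at most $h$, so their hypothesis on $p$ implies ours.
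\end{para}

\begin{theorem}[see Theorem \ref{main}]\label{intro:main}
Equip $\cY_\bullet$ and $\cY_{\bullet,\tn}$ with the $t$-structures of \cite[\S11]{NV}, recalled in \S\ref{glued}.
\begin{mylist}
\item The sheaf $\cS_\bullet$ is perverse, and it is the intermediate extension of $\cS_{\le0}$.
\item There are natural algebra isomorphisms $\End(\cS_\bullet)\simeq\End(\cS_{\le0})\simeq\Ql[\tW]$.
\item The sheaf $\cS_{\bullet,\tn}$ is perverse.
\end{mylist}
\end{theorem}

The main simplification is in the proof of the next statement.

\begin{theorem}[proved in Appendix \ref{app}]\label{flat}
The morphism $\chi\colon\Lp\fg\to\Lp\fc$, its restriction $\nu\colon\ii\to\Lp\fc$, and their truncations $\chi_n$ and $\nu_n$ modulo $\varpi^n$ are flat.
\end{theorem}

In \cite{NV} this is deduced from the equal characteristic case, by means of Bando's family of rings joining the two characteristics. The equal characteristic case is proved in \cite[\S B.4]{BKV} by global methods. We argue directly. By homogeneity it is enough to bound the codimension of $\ii\cap\varpi^n\fC$. The generic points of this set lie in the sets
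\[
\Ad_I\bigl(\ii\cap\varpi^n\Ad_y\ii\bigr),\qquad y\in\tW,
\]
and the codimension of each of these is estimated one root at a time.

\begin{para}{\bf Other differences from the earlier proof.}
\begin{mylist}
\item The proof in \cite{NV} uses Chi's formula \cite{Chi} for $\dim\Fl_\gamma$, the Witt vector version of the formula of Kazhdan--Lusztig and Bezrukavnikov \cite{KL,Be}. Only the upper bound is needed, and we deduce it from Theorem \ref{flat}.
\item The proof in \cite{NV} shows that $\pp$ is representable and equidimensional over each stratum. This requires an analogue of the finiteness theorem \cite[Theorem 4.3.3]{BKV} and a dimension theory for perfect $\infty$-stacks. We avoid both by computing on the Kostant section.
\item We take from \cite{NV} only the language needed to state Theorem \ref{intro:main}, that is, the perfect version of the general sheaf formalism of \cite{BKV}. It is recalled in \S\ref{formalism} and \S\ref{glued}. What we need about the strata, including their placidity, is proved here.
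\end{mylist}
\end{para}

\begin{para}{\bf Ideas taken from earlier work.}
\begin{mylist}
\item For $n=0$ our count is the familiar computation of the dimension of the Steinberg variety \cite{St}; see \cite{FKV} for the affine case. Describing the elements of a given depth as a union of lattices is standard in $p$-adic harmonic analysis \cite{AD}. I have not seen the count for $n>0$ used to prove flatness.
\item Aizenbud, Gourevitch, Kazhdan and Sayag \cite{AGKS} bound the jet schemes of the nilpotent cone of $\mathfrak{gl}_n$ by passing to weighted jets, as we do. They estimate the weighted jets by Harish-Chandra's induction over nilpotent orbits. The passage from a homogeneous complete intersection to flatness goes back to Kostant. Eisenbud and Frenkel apply it to jets in characteristic zero in the appendix to \cite{Mu}.
\item The stratification and Lemma \ref{jac} come from \cite{GKM}. The use of balls in Corollary \ref{ineq} follows \cite[Appendix B]{NV}; see \cite[\S2.2]{BKV2} for another short proof of such a formula. Our bound for $\dim\Fl_\gamma$ is a version of the Weyl integration formula, with dimensions in place of volumes.
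\item The first half of the proof of Lemma \ref{cover} follows \cite[\S B.2]{BKV}. Proposition \ref{estimates} adapts the proof of \cite[Theorem 6.5.3]{BKV}, and the open stratum is treated as in \cite{BKV}.
\end{mylist}
\end{para}

\begin{para}{\bf Organization of the paper.}
Section \ref{s:prelim} collects standard facts. Sections \ref{s:gkm} and \ref{s:torsor} treat the stratification of $\Lp\fc$, and Section \ref{s:fib} treats the geometry of $\pp$. Section \ref{s:sheaves} proves two estimates for $\cS$, from which the main theorem is deduced in Section \ref{s:main}. Appendix \ref{app} depends only on Section \ref{s:prelim} and can be read first.
\end{para}

\section{Perfect schemes and arc spaces}\label{s:prelim}

\begin{para}\label{not}{\bf Notations.}
\begin{mylist}
\item Unless stated otherwise, schemes and stacks over $\kappa$ are perfect. Quotients and coverings refer to the \'etale topology, and ``pfp'' means perfectly finitely presented. The letter $A$ denotes a perfect $\kappa$-algebra, and $F$ an algebraically closed extension of $\kappa$. A universal homeomorphism of perfect schemes is an isomorphism \cite[Lemma 3.8]{BS}.

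\item Put $\cO_A=\mathrm W(A)\otimes_{\mathrm W(\kappa)}\cO$ and $K_A=\cO_A[1/p]$, where $\mathrm W$ denotes Witt vectors. Then $\Lp X(A)=X(\cO_A)$, $\Lp_nX(A)=X(\cO_A/\varpi^n)$ and $\cL X(A)=X(K_A)$. Suppose that a smooth affine $\cO_A$-scheme has a point over a geometric point $s$ of $\Spec A$. By Hensel's lemma it then has an $\cO_{A'}$-point, for some \'etale neighbourhood $\Spec A'$ of $s$.

\item An element $x\in K_A$ has a unique Teichm\"uller expansion $\sum[x_i]\varpi^i$. Its valuation, normalized by $v(\varpi)=1$, is therefore upper semicontinuous on $\Spec A$. Hence, if a product has constant finite valuation, each factor has locally constant valuation.

\item We identify a lattice $L$ in a finite-dimensional $K$-vector space with the scheme $A\mapsto L\otimes\cO_A$. Teichm\"uller coordinates make $L/\varpi^nL$ a perfect affine space. A \emph{ball} is a translate of a lattice. We write $[L:L']$ for the relative length of two lattices; it equals $\dim L/L'$ if $L'\subset L$.

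\item A constructible subset of $L$ is the preimage of a constructible subset of some $L/\varpi^nL$, and codimensions are computed at such a finite level. If $Z\subset Y$ are irreducible, locally closed and constructible, then $\codim_YZ$ is also the dimension of the local ring of $Y$ at the generic point of $Z$. Indeed, this ring is a faithfully flat union of local rings of that dimension. So these codimensions are preserved by \'etale morphisms.
\end{mylist}
\end{para}

\begin{para}\label{facts}{\bf Standard facts about $G$.}
Fix a maximal torus and a Borel subgroup $T\subset B$, where $B$ defines $I$. Let $R$ be the set of roots, $\ft$ the Lie algebra of $T$ and $r$ its rank. Let $\pi\colon\ft\to\fc$ be the projection and $\fD=\prod_{\alpha\in R}d\alpha$ the discriminant. The superscript $\rs$ denotes the locus where $\fD$ is invertible. For (a) and (b), which use $p\nmid|W|$, see \cite{De,Ri} and \cite[\S4]{BC}.
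\begin{mylist}
\item We have $\fc=\fg/\!/G=\ft/\!/W\simeq\mathbb A^r_\cO$, with coordinates $\chi_1,\dots,\chi_r$ that are homogeneous on $\fg$. Their degrees $d_j\ge1$ satisfy $\sum d_j=r+|R|/2$. The morphism $\chi$ has a section $\epsilon\colon\fc\to\fg$, the Kostant section.
\item The morphism $\pi$ is finite and is a $W$-torsor over $\fc^\rs$. Its Jacobian is a unit times $\prod_{\alpha>0}d\alpha$, and is nonzero modulo $\varpi$. Conjugation gives isomorphisms $G/T\times\ft^\rs\simeq\fg\times_\fc\ft^\rs$ and $B/T\times\ft^\rs\simeq\mathfrak b^\rs$.
\item The quotients $\Gr=\cL G/\Lp G$ and $\Fl=\cL G/I$ are increasing unions of perfections of projective schemes \cite{Zhu,BS}. The Bruhat cells $IyI/I$, for $y\in\tW$, cover $\Fl$ and have dimension $[\ii:\ii\cap\Ad_y\ii]$.
\item Every torus over $K_F$ has trivial $H^1$ \cite[Chapter X, \S7]{Se}.
\end{mylist}
\end{para}

\begin{lemma}\label{conj}
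Two elements of $\fg^\rs(K_F)$ with the same image in $\fc$ are conjugate under $G(K_F)$. Every $\gamma\in\fC_\bullet(F)$ is conjugate to an element of $\ii(F)$.
\end{lemma}

\begin{proof}
The transporter between the two elements is a torsor under a torus, so it has a point. In particular $\gamma$ is conjugate to $\epsilon(\chi(\gamma))\in\fg(\cO_F)$. The reduction of this element lies in a Borel subalgebra, so it has a $G(\cO_F)$-conjugate in $\ii(F)$.
\end{proof}

We use the inverse function theorem in two classical forms.

\begin{lemma}\label{ift}\leavevmode
\begin{mylist}
\item Let $\phi$ be a map between $K$-vector spaces, given near $0$ by convergent power series with invertible linear part $\phi'$. Let $L$ be a lattice in the source. For $M\gg0$, the map $\phi$ induces an isomorphism of schemes $\varpi^ML\to\phi(0)+\varpi^M\phi'(L)$.
\item Let $\phi\colon\cO_A^n\to\cO_A^n$ be a polynomial map, with Jacobian determinant $J$ at a point $x$. Then the image of $\phi$ contains $\phi(x)+\varpi J^2\cO_A^n$.
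\end{mylist}
\end{lemma}

\begin{proof}
(a) For $M\gg0$, the series $\varpi^{-M}\phi'^{-1}(\phi(\varpi^My)-\phi(0))$ converges on $L$ and is congruent to the identity modulo $\varpi$. By successive approximation it is bijective on every $L\otimes\cO_A$.

(b) Taylor's formula and Cramer's rule give $\phi(x+Jy)=\phi(x)+J\phi'(x)(y+Q(y))$, where $Q$ is a polynomial map without terms of degree less than $2$. The map $y\mapsto y+Q(y)$ is bijective on $\varpi\cO_A^n$, and $\phi'(x)\cO_A^n$ contains $J\cO_A^n$.
\end{proof}

\section{The GKM stratification}\label{s:gkm}

\begin{para}\label{twisted}{\bf Twisted Cartan subalgebras.}
\begin{mylist}
\item Put $\varpi'=\varpi^{1/|W|}$, $\cO'=\cO[\varpi']$ and $K'=K[\varpi']$. Let $\sigma$ generate the Galois group of $K'/K$. For $w\in W$, put $\ft_w=\ft(\cO')^{w\sigma}$. This is a free $\cO$-module of rank $r$, and $\pi\colon\ft_w\to\fc$ is a polynomial map over $\cO$.
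\item For $\br\colon R\to\frac1{|W|}\mathbb Z_{\ge0}$, let $\ft_{w,\br}\subset\ft_w$ be the locus where $v(d\alpha)=\br(\alpha)$ for all $\alpha$. We consider only the pairs $(w,\br)$ for which it is nonempty. It is an affine open subscheme of the sublattice defined by $v(d\alpha)\ge\br(\alpha)$, so it is irreducible. Let $a_{w,\br}$ be its codimension in $\ft_w$.
\item Put
\[
c_w=r-\operatorname{rank}\ft^w,\quad d_\br=\sum_{\alpha\in R}\br(\alpha),\quad
\delta_{w,\br}=\frac{d_\br-c_w}2,\quad e_{w,\br}=\frac{d_\br+c_w}2.
\]
\item Let $\fc_{(d)}\subset\Lp\fc$ be the locus $v(\fD)=d$. Let $X_d$ be the disjoint union of the finitely many $\ft_{w,\br}$ with $d_\br=d$.
\end{mylist}
\end{para}

The next proposition is proved in Section \ref{s:torsor}.

\begin{proposition}\label{torsor}
The morphism $\pi\colon X_d\to\fc_{(d)}$ is a $W$-torsor.
\end{proposition}

\begin{para}\label{strata}{\bf The strata.}
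\begin{mylist}
\item By Proposition \ref{torsor}, $\fc_{w,\br}:=\pi(\ft_{w,\br})$ is irreducible, open and closed in $\fc_{(d_\br)}$. These sets, indexed by the $W$-orbits of pairs, stratify $(\Lp\fc)_\bullet$. Each quasi-compact open set $(\Lp\fc)_{\le d}$ is a finite union of strata. Let $b_{w,\br}$ be the codimension of $\fc_{w,\br}$ in $\Lp\fc$.
\item The locus $(\Lp\fc)_\tn=\varpi\cO^r$ has codimension $r$. Its preimage in $\ft_w$ is the sublattice $\ft_w^+=\ft_w\cap\varpi'\ft(\cO')$. Put $\fc^+_{w,\br}=\fc_{w,\br}\cap(\Lp\fc)_\tn$ and $\ft^+_{w,\br}=\ft_{w,\br}\cap\ft^+_w$. The latter is again open in a lattice, so the nonempty $\fc^+_{w,\br}$ are irreducible. Let $b^+_{w,\br}$ be the codimension of $\fc^+_{w,\br}$ in $(\Lp\fc)_\tn$. (For semisimple $G$, a nonempty $\fc^+_{w,\br}$ equals $\fc_{w,\br}$, and $b^+_{w,\br}=b_{w,\br}-r$.)
\end{mylist}
\end{para}

\begin{lemma}\label{jac}
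We have $[\ft_w:\ft_w^+]=r-c_w$. For $t\in\ft_{w,\br}(\kappa)$ and $M\gg0$, the morphism $\pi$ maps $t+\varpi^M\ft_w$ isomorphically onto a ball of codimension $Mr+e_{w,\br}$ in $\Lp\fc$.
\end{lemma}

\begin{proof}
Choose a basis $x_j$ of $\ft(\cO)$ consisting of eigenvectors of $w$. Then $\ft_w$ has a basis $\varpi^{\theta_j}x_j$ with $0\le\theta_j<1$, where $\theta_j=0$ exactly when the eigenvalue is $1$. This gives the first assertion.

The multiset of eigenvalues is stable under inversion, which replaces a nonzero $\theta_j$ by $1-\theta_j$. Hence $\sum\theta_j=c_w/2$. By \S\ref{facts}(b), the Jacobian of $\pi\colon\ft_w\to\fc$ at $t$ has valuation $d_\br/2+c_w/2$. Now apply Lemma \ref{ift}(a).
\end{proof}

\begin{corollary}\label{ineq}
We have $b_{w,\br}=\delta_{w,\br}+a_{w,\br}+c_w$ and $b^+_{w,\br}\ge\delta_{w,\br}$. In particular $\delta_{w,\br}$ is an integer, $b_{1,0}=\delta_{1,0}=0$, and $b_{w,\br}>\delta_{w,\br}$ for all other pairs.
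\end{corollary}

\begin{proof}
For $M\gg0$, the ball $\Delta=t+\varpi^M\ft_w$ lies in $\ft_{w,\br}$. Since $\ft_{w,\br}\to\fc_{w,\br}$ is \'etale, $\Delta$ and $\pi(\Delta)$ have the same codimension in these two schemes:
\[
Mr-a_{w,\br}=Mr+e_{w,\br}-b_{w,\br}.
\]
This is the first formula. The same argument with $t\in\ft^+_{w,\br}$ gives
\[
b^+_{w,\br}+r=\codim_{\ft_w}\ft^+_{w,\br}+e_{w,\br}\ge r-c_w+e_{w,\br}=r+\delta_{w,\br}.
\]
Finally, if $a_{w,\br}=c_w=0$, then $w=1$ and $\ft_{1,\br}$ is open in $\ft_1$. It then meets the nonempty open set $\ft_{1,0}$, so $\br=0$.
\end{proof}

\begin{para}\label{istrata}{\bf The stratification of $\ii$.}
By Theorem \ref{flat}, the preimage under $\nu$ of a locally closed constructible set of pure codimension $b$ has pure codimension $b$. So the preimage $\ii_{w,\br}$ of $\fc_{w,\br}$ has pure codimension $b_{w,\br}$ in $\ii$. The preimage $\ii_\tn$ of $(\Lp\fc)_\tn$ is the lattice of elements that reduce into the nilradical of $\mathfrak b$. The preimage $\ii^+_{w,\br}$ of $\fc^+_{w,\br}$ has pure codimension $b^+_{w,\br}$ in $\ii_\tn$.
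\end{para}

\section{Proof of \texorpdfstring{Proposition \ref{torsor}}{Proposition 3.2}}\label{s:torsor}

We reduce to a smooth base and apply Abhyankar's lemma.

\begin{para}{\bf Reduction to the existence of lifts.}
The scheme $X_d$ represents the functor of those $t\in\ft(\cO'_A)$ for which $\pi(t)\in\fc_{(d)}(A)$. Indeed, the root valuations of such a $t$ are locally constant by \S\ref{not}(c). Moreover, at each geometric point exactly one of the closed conditions $w\sigma(t)=t$ holds, so these conditions are also open.

The group $W$ acts freely on the affine scheme $X_d$, and $q\colon X_d/W\to\fc_{(d)}$ is injective on geometric points. It suffices to show that $q$ is a universal homeomorphism. This property descends along proper surjections and \'etale coverings, because they are topological quotient maps after any base change. It holds for any base change of $q$ that has a section.

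Now $\fc_{(d)}$ is the preimage of a pfp subscheme $Y\subset\Lp_{d+1}\fc$. The square of the Jacobian of $\pi$ is a unit times $\fD$. So by Lemma \ref{ift}(b), applied over $\cO'$, whether a point of $\fc_{(d)}(A)$ lifts to $X_d(A)$ depends only on its image in $Y(A)$. By \cite[Theorem 4.1]{dJ} there is a pfp-proper surjection $Y'\to Y$, where $Y'$ is the perfection of a smooth $\kappa$-scheme. It remains to lift $Y'\to Y$ to $X_d$ on an \'etale neighbourhood of each closed point $y\in Y'$.
\end{para}

\begin{para}{\bf Construction of a lift.}
The point $y$ has a neighbourhood $\Spec A$ with $A=(P/\varpi)_\perf$, where $P$ is \'etale over a polynomial ring $\cO[u_1,\dots,u_k]$. The rings $P[u_1^{1/p^j},\dots,u_k^{1/p^j}]$ are smooth over $\cO$. Their union is flat over $\cO$ with reduction $A$, so its completion is $\cO_A$. After replacing $P$ by one of these rings, we may assume that the given point of $Y(A)$ comes from some $c\in\fc(P)$. Since $P/\varpi\to A$ is injective, $\fD(c)$ is $\varpi^d$ times an element of $P$ that is invertible modulo $\varpi$.

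Let $P^{\mathrm{sh}}$ be the strict henselization of $P$ at $y$. Both $P^{\mathrm{sh}}$ and $P^{\mathrm{sh}}/\varpi$ are regular. Abhyankar's lemma \cite[XIII, 5.3]{SGA1} says that every connected Galois cover of $P^{\mathrm{sh}}[1/\varpi]$ of degree prime to $p$ is obtained by extracting a root of $\varpi$. Hence the $W$-torsor $\pi^{-1}(c)$ has a section $t$ over $P^{\mathrm{sh}}[\varpi'][1/\varpi]$. Since $\pi$ is finite and $P^{\mathrm{sh}}[\varpi']$ is normal, $t$ lies in $\ft(P^{\mathrm{sh}}[\varpi'])$.

Thus $t$ is defined over $P'[\varpi']$ for some \'etale neighbourhood $\Spec P'$ of $y$. Put $A'=(P'/\varpi)_\perf$. The map $P\to\cO_A$ extends to $P'\to\cO_{A'}$, and the image of $t$ in $\ft(\cO'_{A'})$ is the required lift. \qed
\end{para}

\section{The Witt affine Grothendieck--Springer fibration}\label{s:fib}

\begin{para}{\bf The fibration and its strata.}
The base change of $\pp$ along $\gamma\in\fC(A)$ is the subfunctor of $\Fl\times\Spec A$ given by the pfp-closed condition $\Ad_{g^{-1}}\gamma\in\ii$. Hence $\pp$ is ind-pfp-proper. Let $\cY_{w,\br}$ and $\cY^+_{w,\br}$ be the preimages in $\cY$ of $\fc_{w,\br}$ and $\fc^+_{w,\br}$. The Kostant section gives a section $\epsilon$ of $\cY\to\Lp\fc$.
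\end{para}

\begin{theorem}\label{geom}\leavevmode
\begin{mylist}
\item The morphisms $\epsilon\colon\fc_{w,\br}\to\cY_{w,\br}$ and $\epsilon\colon\fc^+_{w,\br}\to\cY^+_{w,\br}$ are perfectly smooth coverings. In particular, their targets are perfectly placid.
\item If $\gamma\in\fC(\kappa)$ lies over $\fc_{w,\br}$, then $\dim\Fl_\gamma\le\delta_{w,\br}$.
\item The morphism $\pp_{\le0}\colon\cX_{\le0}\to\cY_{\le0}$ is a $\tW$-torsor.
\end{mylist}
\end{theorem}

\begin{para}\label{cent}{\bf The centralizer.}
Fix $t\in\ft_{w,\br}(\kappa)$ and put $\gamma=\epsilon(\pi(t))$. Let $S\subset G_K$ be the centralizer of $\gamma$, and $\fs$ its Lie algebra.
\begin{mylist}
\item By Lemma \ref{conj} over $K'$, we have $\gamma=\Ad_{g_0}t$ for some $g_0\in G(K')$. Applying $\sigma$ shows that $g_0^{-1}\sigma(g_0)$ normalizes $T$ and represents $w$. We use $g_0$ to identify $S_{K'}$ with $T_{K'}$, and then $\sigma$ acts as $w\sigma$. Thus $\ft_w$ becomes a lattice in $\fs$, the point $t$ becomes $\gamma$, and $\pi$ becomes $\chi|_\fs$.
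\item By \S\ref{not}(c), $T(K'_A)$ is the group of $\cO_A$-points of the smooth $\cO$-scheme
\[
\mathcal T=\bigsqcup_{\lambda\in X_*(T)}\lambda(\varpi')\cdot\Res_{\cO'/\cO}T.
\]
The fixed locus of a finite group of invertible order acting on a smooth scheme is smooth \cite[Proposition 3.4]{Ed}. So $\cL S=\Lp(T_w)$, where $T_w=\mathcal T^{w\sigma}$ is a smooth group scheme over $\cO$ with Lie algebra $\ft_w$.
\end{mylist}
\end{para}

\begin{lemma}\label{cover}
The morphisms $\cL G\to\cL(G/T)$ and $\cL G\to\cL(G/S)$ are coverings.
\end{lemma}

\begin{proof}
Let $x\in(G/T)(K_A)$. Let $Z\subset\Gr\times\Spec A$ be defined by the condition $g^{-1}x\in\Lp(G/T)$, which is pfp-closed because $G/T$ is affine. Then $Z$ is an increasing union of pfp-proper $A$-schemes $Z_n$. By Hensel's lemma $\Lp G\to\Lp(G/T)$ is a covering, so $Z$ is the quotient by $\Lp T$ of the sheaf of lifts of $x$ to $\cL G$. Hence $X_*(T)=\cL T/\Lp T$ acts on $Z$, simply transitively on each geometric fibre. In particular each $Z_n$ has finite fibres, so it is the perfection of a finite $A$-scheme.

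We must find sections of $Z$ \'etale locally. Since the $Z_n$ are pfp, we may assume that $A$ is strictly henselian. Each $Z_n$ is then a finite disjoint union of local schemes. So $Z=\bigsqcup Z^z$, where $z$ runs over the closed fibre, and $X_*(T)$ permutes the $Z^z$ simply transitively. Therefore $Z^z\to\Spec A$ is bijective on geometric points. The images of the $Z^z\cap Z_n$ are constructible and exhaust $\Spec A$, so one of them is all of $\Spec A$. For this $n$, the morphism $Z^z\cap Z_n\to\Spec A$ is a universal homeomorphism, hence an isomorphism.

Now let $x\in(G/S)(K_A)$, and let $s$ be an $F$-point of $\Spec A$. By the first part over $K'$, we may pass to an \'etale neighbourhood of $s$ and assume that $x$ has a lift $g\in G(K'_A)$. By \S\ref{facts}(d), $x_s$ has a lift in $G(K_F)$. After multiplying $g$ by some $\lambda(\varpi')$, we may therefore assume that $g_s\in G(K_F)\,T(\cO'_F)$.

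The Galois cocycle $z_\tau=g^{-1}\tau(g)\in T(K'_A)$ is then integral at $s$. By \S\ref{not}(c), it takes values in $T(\cO'_A)$ after shrinking $\Spec A$. Let the Galois group act on $(\Res_{\cO'/\cO}T)_{\cO_A}$ by $y\mapsto z_\tau\tau(y)$. The fixed locus is smooth and has a point over $s$, so it has a section $y$ over an \'etale neighbourhood of $s$. Then $gy$ is a Galois invariant lift of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}(a)]
The isomorphism $G/S\times\fs^\rs\simeq\fg_K\times_\fc\fs^\rs$ and Lemma \ref{cover} give
\begin{equation}\label{eq:gerbe}
\fC\times_{\Lp\fc}\ft_{w,\br}\simeq(\cL G/\cL S)\times\ft_{w,\br}.
\end{equation}
So after the finite \'etale base change $\ft_{w,\br}\to\fc_{w,\br}$, the stack $\cY_{w,\br}$ becomes $\ft_{w,\br}\times[\mathrm{pt}/\cL S]$. Hence the base change of the section $\epsilon$ to an affine scheme $U$ is, \'etale locally on $U$, the projection $U\times\cL S\to U$. By \S\ref{cent}(b), $\cL S$ is a disjoint union of arc spaces of smooth affine $\cO$-schemes. Thus $\epsilon$ is a perfectly smooth covering. The second case follows by base change.
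\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}(b)]
By Lemma \ref{conj} we may take $\gamma$ as in \S\ref{cent}. Let $Z\subset\Fl_\gamma$ be a nonempty closed pfp subscheme. We compute the dimension of an incidence space in two ways.

\emph{A neighbourhood of $\gamma$.} Choose a lattice $\fq$ in the complement $[\gamma,\fg_K]$ of $\fs$. For $M\gg0$, put
\[
L=\varpi^M(\ft_w\oplus\fq),\qquad L'=\varpi^M(\ft_w\oplus[\gamma,\fq]),\qquad\Delta=\gamma+\varpi^M\ft_w\subset\ft_{w,\br}.
\]
Then $[L:L']=v(\fD(\gamma))=d_\br$. By the Campbell--Hausdorff formula, $H=\exp(L)$ and $H_S=\exp(\varpi^M\ft_w)$ are subgroups of $\Lp G$. Lemma \ref{ift}(a) shows that:
\begin{itemize}
\item $H=\exp(\varpi^M\fq)\,H_S$;
\item the map $(y,x)\mapsto\Ad_{\exp y}x$ sends $\varpi^M\fq\times\Delta$ onto $\gamma+L'$;
\item $H_S$ is the kernel of $\Lp(T_w)\to\Lp_M(T_w)$.
\end{itemize}
Consequently
\begin{equation}\label{eq:ball}
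\Ad_H\Delta=\gamma+L'\qquad\text{and}\qquad\dim(H_S\backslash\cL S)=Mr.
\end{equation}

\emph{The incidence space.} Enlarge $M$ so that $\Ad_{g^{-1}}(L+L')\subset p^2\ii$ whenever $gI\in Z$. Since $\det\Ad_g=1$, the lattices $\Ad_{g^{-1}}L$ and $\Ad_{g^{-1}}L'$ have codimensions $[\ii:L]$ and $[\ii:L']$ in $\ii$. The exponential map preserves congruences modulo powers of $\varpi$, so the subgroup $g^{-1}Hg=\exp(\Ad_{g^{-1}}L)$ has codimension $[\ii:L]$ in $I$. Hence the pfp algebraic space
\[
Q=\{Hg\in H\backslash\cL G\mid gI\in Z\}
\]
maps onto $Z$ with fibres of dimension $[\ii:L]$. For $N\gg M$, put $V=\ii/\varpi^N\ii$ and
\[
E=\{(Hg,x)\in Q\times V\mid\Ad_gx\in\gamma+L'\}.
\]
This is well defined by \eqref{eq:ball}. The fibre of $E$ over $Hg$ is the image in $V$ of the ball $\Ad_{g^{-1}}(\gamma+L')\subset\ii$. Therefore
\[
\dim E=\dim Z+[\ii:L]+\dim V-[\ii:L']=\dim Z+\dim V-d_\br.
\]

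\emph{The second projection.} By \eqref{eq:ball}, the image of $E$ in $V$ lies in the image of $\nu^{-1}(\chi(\Delta))$. By Lemma \ref{jac} and Theorem \ref{flat}, this set has codimension $Mr+e_{w,\br}$. Fix $x\in\ii(F)$. By \eqref{eq:ball}, each point of the fibre of $E$ over $x$ has a representative $g$ with $\Ad_gx\in\Delta$. Since $\chi$ is injective on $\Delta$, the element $\Ad_gx$ is the same for all these $g$, and its centralizer is $S$. So these representatives lie in one coset $\cL S\cdot g_1$, and the fibre has dimension at most $Mr$.

It follows that $\dim E\le\dim V-e_{w,\br}$. Comparing the two computations gives $\dim Z\le d_\br-e_{w,\br}=\delta_{w,\br}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}(c)]
Here $\ft_{1,0}=\Lp(\ft^\rs)$, and \eqref{eq:gerbe} holds with $S=T$. Dividing it by $\cL G\times W$ gives
\[
\cY_{\le0}\simeq[\ft_{1,0}/\mathcal N],\qquad\text{where }\mathcal N=\cL T\cdot\Lp N_G(T).
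\]
The morphism $G/T\times\ft^\rs\to\fg^\rs$ is \'etale and maps $B/T\times\ft^\rs$ isomorphically onto $\mathfrak b^\rs$. Hence $(I/\Lp T)\times\ft_{1,0}\simeq\ii_{\le0}$, and so $\cX_{\le0}\simeq[\ft_{1,0}/\Lp T]$. Under these identifications $\pp_{\le0}$ is the natural projection, which is a torsor under $\mathcal N/\Lp T=\tW$.
\end{proof}

\section{Perverse \texorpdfstring{$t$}{t}-structures}\label{s:sheaves}

\begin{para}\label{formalism}{\bf Sheaves on stacks.}
Fix a prime $\ell\ne p$. We recall the general formalism of \cite[\S\S5--6]{BKV}. The \'etale site is unchanged by perfection, and the formalism is written out for perfect stacks in \cite[\S10]{NV}. Below, $\Hom$ means $H^0\RHom$.
\begin{mylist}
\item For a pfp scheme $X$, the category $\cD(X)$ is the ind-completion of $D^b_c(X,\Ql)$. For a limit $X=\lim X_n$ of pfp schemes with affine transition maps, $\cD(X)$ is the colimit of the $\cD(X_n)$ under $!$-pullback. The functor $\cD$ extends to stacks and takes colimits to limits. The object $\omega$ is the $!$-pullback of $\Ql$ from the point.
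\item If $f$ is ind-pfp-proper, then $f^!$ has a left adjoint $f_!$, which commutes with $!$-pullback \cite[Proposition 5.3.7]{BKV}.
\item A pfp locally closed embedding $\eta$ has a pushforward $\eta_*$, which commutes with colimits and with $!$-pullback. For complementary closed and open embeddings $i$ and $j$, there is a fibre sequence $i_*i^!\to\mathrm{id}\to j_*j^!$, and $j_*$ is right adjoint to $j^!$ \cite[\S5.4]{BKV}.
\item Each perfectly placid stack has a $t$-structure $(\pD^{\le0},\pD^{\ge0})$ \cite[\S\S6.2--6.3]{BKV}. On an equidimensional pfp scheme $X$, degree $k$ for this $t$-structure is classical perverse degree $k-\dim X$. For $X=\lim X_n$ with perfectly smooth affine transition maps, each half consists of the filtered colimits of pullbacks of constructible objects from the same half on the $X_n$. Pullback along a perfectly smooth covering is $t$-exact and detects both halves.
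\end{mylist}
\end{para}

\begin{para}\label{glued}{\bf The $t$-structures on $\cY_\bullet$ and $\cY_{\bullet,\tn}$.}
We treat the two cases together. Let $f\colon\cX'\to\cY'$ be $\pp_\bullet$ or $\pp_{\bullet,\tn}$, and put $\cF=f_!\omega_{\cX'}$. By base change, $\cF$ is $\cS_\bullet$ or $\cS_{\bullet,\tn}$. We index the strata by $\xi=(w,\br)$. In the second case, $\fc_\xi$, $\ii_\xi$, $\cY_\xi$ and $b_\xi$ stand for the objects with superscript $+$.

The stack $\cY'$ is open in the quotient of an ind-placid ind-scheme by an ind-placid group. Indeed, $\fC$ and $\fC_\tn$ are unions of pfp-closed subschemes of lattices, and $\cL G$ is an $I$-torsor over $\Fl$. The strata $\cY_\xi$ are placid by Theorem \ref{geom}(a). So gluing \cite[\S5.5 and Proposition 6.4.2]{BKV} attaches a $t$-structure to each family of integers $m=(m_\xi)$. Its nonnegative half consists of the objects whose $!$-restriction to each $\cY_\xi$ lies in $\pD^{\ge-m_\xi}$.

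For $\cG\in\cD(\cY')$, let $\cG_\xi\in\cD(\fc_\xi)$ be the pullback of $\cG$ along $\epsilon$. By Theorem \ref{geom}(a),
\[
\cG\in\mD^{\ge0}\iff\cG_\xi\in\pD^{\ge-m_\xi}(\fc_\xi)\text{ for all }\xi.
\]
As for any $t$-structure, $\mD^{\le0}$ is the left orthogonal of $\mD^{>0}$. The $t$-structures of Theorem \ref{intro:main} are those with $m_\xi=b_\xi+\delta_\xi$.
\end{para}

\begin{proposition}\label{estimates}\leavevmode
\begin{mylist}
\item We have $\cF_\xi\in\pD^{\ge-2\delta_\xi}(\fc_\xi)$ for all $\xi$.
\item If $\cG_\xi\in\pD^{>-2b_\xi}(\fc_\xi)$ for all $\xi$, then $\Hom(\cF,\cG)=0$.
\end{mylist}
\end{proposition}

\begin{proof}
A further subscript $n$ denotes a model at level $\varpi^n$, for $n\gg0$.

(a) By base change, $\cF_\xi$ is a filtered colimit of objects $g_!\omega_Z$, where $g\colon Z\to\fc_\xi$ is pfp-proper and its fibres lie in affine Springer fibres. Each $g$ is the pullback of a pfp-proper morphism $g_n\colon Z_n\to\fc_{\xi,n}$. The fibres of $g_n$ have dimension at most $\delta_\xi$, by Theorem \ref{geom}(b). So $g_{n*}\Ql$ lies in ordinary degrees $\le2\delta_\xi$, and hence in classical perverse degrees $\le2\delta_\xi+\dim\fc_{\xi,n}$. Its Verdier dual $g_{n!}\omega_{Z_n}$ therefore lies in $\pD^{\ge-2\delta_\xi}$.

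(b) Put $\cH=f^!\cG$. We first show that
\begin{equation}\label{eq:left}
\cH|_{\ii_\xi}\in\pD^{>-2b_\xi}(\ii_\xi).
\end{equation}
By Theorem \ref{geom}(a), the morphism $\ii_\xi\to\cY_\xi$ is \'etale locally isomorphic to $\epsilon\circ\nu$. So $\cH|_{\ii_\xi}$ is \'etale locally isomorphic to $\nu^!\cG_\xi$. By Theorem \ref{flat}, $\ii_{\xi,n}$ is equidimensional, and the fibres of $\nu_n\colon\ii_{\xi,n}\to\fc_{\xi,n}$ have dimension $\dim\ii_{\xi,n}-\dim\fc_{\xi,n}$. The functor $\nu_n^!$ lowers classical perverse degrees by at most the fibre dimension \cite[4.2.4]{BBD}. It therefore preserves $\pD^{\ge0}$, and so does $\nu^!$. This proves \eqref{eq:left}.

The complex $\RHom(\cF,\cG)=\RHom(\omega_{\cX'},\cH)$ is, by descent, a limit of the complexes $\RHom(\omega_X,\cH|_X)$. Here $X$ runs over the schemes $I^k\times\ii_{\le d}$, or $I^k\times\ii_{\tn,\le d}$ in the second case. It suffices to show that each of these complexes lies in positive degrees.

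The object $\cH|_X$ is a finite extension of the objects $\eta_*(\cH|_{X_\xi})$, where $\eta$ is the embedding of $X_\xi=I^k\times\ii_\xi$ in $X$. By \eqref{eq:left}, $\cH|_{X_\xi}$ lies in $\pD^{>-2b_\xi}$. Since $\omega_X$ is compact, \S\ref{formalism} reduces us to showing that
\[
\RHom(\omega_{X_n},\eta_{n*}\cH')=\RHom(\eta_n^*\omega_{X_n},\cH')
\]
lies in positive degrees, for all $n\gg0$ and all constructible $\cH'\in\pD^{>-2b_\xi}(X_{\xi,n})$. Now $X_n$ is the perfection of a smooth connected variety, and $X_{\xi,n}$ has pure codimension $b_\xi$ in it by \S\ref{istrata}. Hence
\[
\eta_n^*\omega_{X_n}\simeq\Ql[2\dim X_{\xi,n}+2b_\xi]\in\pD^{\le-2b_\xi}(X_{\xi,n}),
\]
which gives the assertion.
\end{proof}

\section{The main theorem}\label{s:main}

By Corollary \ref{ineq}, the perversities $b_{w,\br}+\delta_{w,\br}$ and $b^+_{w,\br}+\delta_{w,\br}$ satisfy the hypotheses below. So the following theorem contains Theorem \ref{intro:main}. Let $j\colon\cY_{\le0}\to\cY_\bullet$ be the open embedding and $i$ the complementary closed embedding.

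\begin{theorem}\label{main}\leavevmode
\begin{mylist}
\item Suppose that $m_{1,0}=0$, and that $2\delta_{w,\br}<m_{w,\br}<2b_{w,\br}$ for all other strata. Then $\cS_\bullet$ is $m$-perverse, and $\cS_\bullet\simeq j_{!*}\cS_{\le0}$.
\item Restriction and deck transformations give algebra isomorphisms
\[
\End(\cS_\bullet)\xrightarrow{\ \sim\ }\End(\cS_{\le0})\xleftarrow{\ \sim\ }\Ql[\tW].
\]
\item Suppose that $2\delta_{w,\br}\le m_{w,\br}\le2b^+_{w,\br}$ for all strata of $\cY_{\bullet,\tn}$. Then $\cS_{\bullet,\tn}$ is $m$-perverse.
\end{mylist}
\end{theorem}

\begin{proof}
\emph{Perversity.} In both (a) and (c) we have $2\delta_\xi\le m_\xi\le2b_\xi$, in the notation of \S\ref{glued}. Proposition \ref{estimates}(a) gives $\cF\in\mD^{\ge0}$. Proposition \ref{estimates}(b) shows that $\cF$ is left orthogonal to $\mD^{>0}$. So $\cF$ is $m$-perverse.

\emph{Intermediate extension.} Consider the fibre sequence
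\begin{equation}\label{eq:triangle}
\cE:=i_*i^!\cS_\bullet\longrightarrow\cS_\bullet\longrightarrow j_*\cS_{\le0}.
\end{equation}
We have $\cE_{1,0}=0$, and $\cE_\xi\in\pD^{\ge-2\delta_\xi}$ for the other strata. Let $\cG$ be an $m$-perverse sheaf with $j^!\cG=0$. The inequalities $2\delta_\xi<m_\xi$ give $\cE\in\mD^{>0}$, so $\Hom(\cG,\cS_\bullet)=\Hom(\cG,\cE)=0$. The inequalities $m_\xi<2b_\xi$ and Proposition \ref{estimates}(b) give $\Hom(\cS_\bullet,\cG)=0$. Thus $\cS_\bullet$ has no nonzero subobject or quotient supported outside $\cY_{\le0}$. This proves (a).

\emph{Endomorphisms.} For $\xi\ne(1,0)$ we have $2\delta_\xi+1<2b_\xi$. So Proposition \ref{estimates}(b) applies to both $\cE$ and $\cE[1]$, and \eqref{eq:triangle} gives
\[
\End(\cS_\bullet)\simeq\Hom(\cS_\bullet,j_*\cS_{\le0})=\End(\cS_{\le0}).
\]
By Theorem \ref{geom}(c), $\tW$ acts on $\cS_{\le0}$, and base change gives $\pp_{\le0}^!\cS_{\le0}\simeq\bigoplus_{\tW}\omega$. Consider the maps
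\[
\Ql[\tW]\longrightarrow\End(\cS_{\le0})=\Hom_{\cX_{\le0}}\Bigl(\omega,\bigoplus_{\tW}\omega\Bigr)\longrightarrow\Hom_{\ii_{\le0}}\Bigl(\omega,\bigoplus_{\tW}\omega\Bigr).
\]
The composite sends the elements of $\tW$ to the inclusions of the summands. It is bijective, because on the connected affine scheme $\ii_{\le0}$ the object $\omega$ is compact and $\End(\omega)=\Ql$. The second map is injective, because $\omega$ and $\bigoplus\omega$ lie in the heart, on which pullback along the covering $\ii_{\le0}\to\cX_{\le0}$ is exact and conservative. So the first map is bijective.
\end{proof}

\begin{remark}
In \cite{NV}, $\delta_{w,\br}$ appears both as the number $(d_\br-c_w)/2$ and as the relative dimension of $\pp$ over the stratum. The two agree by \cite{Chi}, but we do not need this. The proofs of Proposition \ref{estimates} and Theorem \ref{main} are unchanged if $\delta_{w,\br}$ is replaced by the largest dimension of a fibre over the stratum, which is at most $(d_\br-c_w)/2$. So Theorem \ref{intro:main} is proved with either reading.
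\end{remark}

\appendix

\section{Flatness of the Chevalley morphism}\label{app}

Fix $n\ge1$, and put $D=n\sum_jd_j=n(r+|R|/2)$.

\begin{lemma}\label{count}
For every $y\in\tW$, the set $C_y=\Ad_I(\ii\cap\varpi^n\Ad_y\ii)$ is constructible and has codimension at least $D$ in $\ii$.
\end{lemma}

\begin{proof}
Decompose $\ii=\ft\oplus\bigoplus_\alpha\ii_\alpha$ into root spaces. Then
\[
\Ad_y\ii=\ft\oplus\bigoplus_\alpha\varpi^{k_\alpha}\ii_\alpha,\qquad\text{with }k_{-\alpha}=-k_\alpha.
\]
The cell $IyI/I$ has dimension $\sum_\alpha\max(0,k_\alpha)$. The lattice $\ii\cap\varpi^n\Ad_y\ii$ has codimension $nr+\sum_\alpha\max(0,n+k_\alpha)$ in $\ii$.

For $N\gg0$, the set $C_y$ is the preimage in $\ii$ of the image of
\[
\{(gI,x)\in IyI/I\times\ii/\varpi^N\ii\mid x\in\varpi^n\Ad_g\ii\}
\]
under the second projection. So $C_y$ is constructible, and
\[
\codim C_y\ge nr+\sum_{\alpha\in R}\bigl(\max(0,n+k_\alpha)-\max(0,k_\alpha)\bigr).
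\]
Every term of the sum is nonnegative. A term equals $n$ when $k_\alpha\ge0$, and this holds for at least half of the roots.
\end{proof}

\begin{proposition}\label{zero}
Let $L$ be $\ii$ or $\Lp\fg$. Then $L\cap\varpi^n\fC$ has codimension at least $D$ in $L$.
\end{proposition}

\begin{proof}
The set is defined by the congruences $\chi_j(x)\equiv0\pmod{\varpi^{nd_j}}$, so it is closed and constructible.

Let $L=\ii$. Let $C$ be an irreducible component, and $x\in C(F)$ a geometric generic point. The component $C$ contains a ball, and the nonzero polynomial $\fD\circ\chi$ does not vanish identically on a ball. Hence $\varpi^{-n}x\in\fC_\bullet(F)$. By Lemma \ref{conj}, $x\in\varpi^n\Ad_g\ii(F)$ for some $g\in G(K_F)$. If $g$ lies in $IyI$, then $x\in C_y$. So $C$ lies in the closure of $C_y$, and Lemma \ref{count} applies.

The case $L=\Lp\fg$ follows. Indeed, $\Lp\fg\cap\varpi^n\fC$ is swept out by the $\Lp G$-conjugates of the $I$-stable set $\ii\cap\varpi^n\fC$, and $\dim(\Lp G/I)=[\Lp\fg:\ii]$.
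\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Let $L$ be $\ii$ or $\Lp\fg$, and let $L_N$ be its image in $\Lp_N\fg$. For $N\ge n\max_jd_j$, consider the morphism
\[
\phi\colon L_N\longrightarrow\prod_{j=1}^r\Lp_{nd_j}(\mathbb A^1)\simeq\mathbb A^D_\perf,\qquad x\longmapsto\bigl(\chi_j(x)\bmod\varpi^{nd_j}\bigr)_j.
\]
Use Teichm\"uller coordinates on both sides. Multiplying $x$ by a Teichm\"uller lift $[\lambda]$ multiplies each coordinate of $x$ by $\lambda$, and each coordinate of $\chi_j(x)$ by $\lambda^{d_j}$. So if we raise the components of $\phi$ to a large power of $p$, which is an automorphism of the target, they become ordinary homogeneous polynomials $f_1,\dots,f_D$ of positive degree.

By Proposition \ref{zero}, their common zero locus has codimension at least $D$. They therefore form a homogeneous regular sequence, and the polynomial ring is a free module over $\kappa[f_1,\dots,f_D]$. A filtered colimit of flat ring maps is flat, so passing to perfections shows that $\phi$ is flat.

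Composing $\phi$ with a coordinate projection shows that $L_N\to\Lp_n\fc$ is flat. This morphism factors through the faithfully flat projection $L_N\to L_n$, so $L_n\to\Lp_n\fc$ is flat. Passing to the limit over $n$ shows that $L\to\Lp\fc$ is flat.
\end{proof}

\begin{remark}
The same argument works with $\cO=\kappa[[\varpi]]$, where the components of $\phi$ are already polynomials. It gives a local proof of \cite[Theorem 3.4.7]{BKV} for $p\nmid|W|$, without the condition $p>2h$ that was added in \cite{BKV2}.
\end{remark}

\end{document}
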